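\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Optimal dimension variation for Drinfeld cuspforms]{Optimal dimension variation and a slope formula for Drinfeld cuspforms of level $\Gamma_1(t)$}
\author{Claude}
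\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^f$ be a prime power and let $d(k,\alpha)$ be the multiplicity of the $t$-adic slope $\alpha$ of the $U$-operator on Drinfeld cuspforms of weight $k$ and level $\Gamma_1(t)$ over $\bF_q[t]$. We show that weights $k_1,k_2>\alpha+1$ which are congruent modulo $p^m$ satisfy $d(k_1,\alpha)=d(k_2,\alpha)$ whenever $\alpha<(p^m+p^{\bar m})/2$, where $\bar m$ is the remainder of $m$ modulo $f$. This bound is optimal for every $q$ and $m$. We also compute $d(k,\alpha)$ for all $q$, $k$ and $\alpha$ by an explicit rule on base $p$ digits.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^f$ with $f\geq 1$. For $k\geq 2$, write $S_k(\Gamma_1(t))$ for the space of Drinfeld cuspforms over $\bF_q[t]$ of weight $k$ and level $\Gamma_1(t)$. It has dimension $k-1$ and carries the operator
\[
(U\varphi)(z)=\frac{1}{t}\sum_{\beta\in\bF_q}\varphi\left(\frac{z+\beta}{t}\right).
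\]
The slopes of weight $k$ are the valuations of its eigenvalues, for the $t$-adic valuation with $v_t(t)=1$. For a rational number $\alpha\geq 0$, let $d(k,\alpha)$ be the multiplicity of the slope $\alpha$.

By analogy with the conjecture of Gouv\^{e}a and Mazur \cite{GM}, Bandini and Valentino \cite{BV} predicted that $d(k,\alpha)$ is locally constant in $k$ for the $p$-adic topology. Hattori \cite[Theorem 1.1]{H1} proved that, for $k>\alpha+1$, it depends only on $k\bmod p^m$ when $\alpha\leq m$. He later enlarged the range to $\alpha<\sqrt{2p^m}-\frac12$ \cite[Corollary 3.17]{H2}. This square root bound is of the same type as that of Wan \cite{Wan} for elliptic modular forms. It seems to be the best one in the literature, and it is the one used in the recent proof of the periodicity of slopes \cite{H5}.

Our first result gives the exact range, which is linear in $p^m$.

\begin{thm}[Theorem \ref{Main}]\label{MainIntro}
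Let $m\geq 0$ be an integer, let $\bar m\in[0,f-1]$ be its remainder modulo $f$ and put $\alpha_m=(p^m+p^{\bar m})/2$. For any $\alpha<\alpha_m$, we have
\[
k_1,k_2>\alpha+1,\ k_1\equiv k_2\bmod p^m\ \Rightarrow\ d(k_1,\alpha)=d(k_2,\alpha).
\]
For every $q$ and $m$ this fails at $\alpha=\alpha_m$, with $k_1$ and $k_2$ arbitrarily large.
\end{thm}

The second result describes the variation beyond this range as well. In Definition \ref{DefRule} we give a finite set of states, depending only on $q$, and explicit transitions between them. A transition reads one base $p$ digit and produces an integer, which we call its gain.

\begin{thm}[Theorem \ref{Formula}]\label{FormulaIntro}
For all $q$, $k$ and $\alpha$, the multiplicity $d(k,\alpha)$ is the number of paths from an initial state to a final state which read the digits of the highest weight of a composition factor of $\mathrm{Sym}^{k-2}$, and whose gains $\gamma_\nu$ satisfy $\sum_\nu\gamma_\nu p^\nu=k-2-2\alpha$.
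\end{thm}

The starting point for both theorems is Hattori's proof that the finite slopes are half-integers \cite{H4}. Following B\"{o}ckle, Gr\"{a}f and Perkins \cite{BGP}, he passes to the composition factors of the weight representation. By a variant of a lemma of Buzzard and Calegari \cite{BC}, he then shows that the slopes are the numbers $(x+y)/2$, where $(x,y)$ runs over the pivots of certain matrices over $\bF_p$. We recall this in Proposition \ref{PropPivot}. What we add is the location of the pivots.

For Theorem \ref{MainIntro}, it is enough to find the first pivot which can lie outside the upper left corner of size $p^m$. No congruence between characteristic polynomials is used, and this is why the square root disappears. For Theorem \ref{FormulaIntro}, we interpret the pivots as the relative position of two filtrations on a representation of $\GL_2(\bF_q)$, and we compute this position one digit at a time using the structure of modular principal series.

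\section{Dimension variation}

Put $n=k-2$. By the formula of Bandini and Valentino, normalized as in \cite[(2.1)]{H1}, the operator $U$ is represented by $U_n=B_n\diag(1,t,\ldots,t^n)$, where for $0\leq i,j\leq n$
\begin{equation}\label{EqnBV}
(B_n)_{i,j}=\begin{cases}\delta_{i,j}-\binom{n-i}{j-i}+(-1)^j\binom{n-i}{j}&(i\equiv j\bmod q-1),\\0&(\text{otherwise}).\end{cases}
\end{equation}
Here $\binom{c}{d}=0$ unless $0\leq d\leq c$. The zeroth row of $B_n$ is $(1,0,\ldots,0)$.

The material up to Proposition \ref{PropPivot} is due to Hattori \cite{H4}. We include the short proofs, since we also need the result for corners of $U_n$.

Let $B$ be a square matrix over $\bF_q$, indexed by a finite set of integers. Gaussian elimination gives $B=LRL'$, where $L$ and $L'$ are invertible, $L$ is lower triangular, $L'$ is upper triangular and $R$ is a partial permutation matrix. The positions of the non-zero entries of $R$ are the \emph{pivots} of $B$. They are well defined, because the rank of any upper left submatrix of $B$ is the number of pivots in it.

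\begin{lem}\label{LemSym}
Put $D=\diag(t^x)_x$. If the set of pivots of $B$ is stable under $(x,y)\mapsto(y,x)$, then the finite slopes of $BD$ are the numbers $(x+y)/2$, one for each pivot $(x,y)$.
\end{lem}
\begin{proof}
The matrix $BD$ is conjugate to $D^{1/2}RD^{1/2}E$, where
\[
E=(D^{-1/2}L'D^{1/2})(D^{1/2}LD^{-1/2})
\]
is congruent modulo $t^{1/2}$ to an invertible diagonal matrix. The $x$-th row of this conjugate is $t^{(x+y)/2}$ times the $y$-th row of $E$ if $(x,y)$ is a pivot, and is zero if the row has no pivot. Thus the valuation of a principal minor is at least the sum of the numbers $(x+y)/2$ over its rows. For any $\alpha$, the set of rows with $(x+y)/2\leq\alpha$ is stable under $x\mapsto y$, so equality holds for this set. Every other set of the same size gives a larger valuation. This determines the Newton polygon.
\end{proof}

Let $V_n$ be the representation of the algebraic group $\GL_2$ in which the $(i,j)$-entry of $g$ is the coefficient of $X^{n-j}Y^j$ in $(g_{11}X+g_{12}Y)^{n-i}(g_{21}X+g_{22}Y)^i$. Put $u_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and define elements of the group ring of $\SL_2(\bF_q)$ by
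\[
\cU=\sum_{x\in\bF_q}[u_x],\qquad \cB=\cU-\sum_{x\in\bF_q^\times}\left[\begin{pmatrix}1&x\\-x^{-1}&0\end{pmatrix}\right].
\]
Summing powers of $x$ shows that $B_n$ is the matrix of $\cB$ on $V_n$.

Let $\Delta_w$ be the space of forms of degree $w$ in $X,Y$ with the action $(X,Y)\mapsto(X,Y)g$, and let $\Delta_w^{(\nu)}$ be its twist by the $p^\nu$-th power map. For $l=\sum l_\nu p^\nu$ with $0\leq l_\nu<p$, put $L(l)=\bigotimes_\nu\Delta_{l_\nu}^{(\nu)}$. It has the basis $\mathbf{f}_i=\bigotimes X^{l_\nu-i_\nu}Y^{i_\nu}$, indexed by
\[
J(l)=\Big\{i=\sum i_\nu p^\nu\ \Big|\ 0\leq i_\nu\leq l_\nu\Big\}.
\]
The composition factors of $V_n$ are $\det^a\otimes L(n-2a)$ for $a\in\cE(n)$ (\cite[\S10.1]{Bon}, \cite[Proposition 3.4]{H4}). Here $\cE(-1)=\emptyset$, $\cE(0)=\{0\}$ and
\[
\cE(n_0+pn_1)=p\cE(n_1)\sqcup\big(n_0+1+p\cE(n_1-1)\big)\quad(0\leq n_0<p),
\]
where the second set is omitted if $n_0=p-1$.

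The weights of $V_n$ are distinct, so every subrepresentation is spanned by basis vectors. Hence $B_n$ is block triangular for the partition of $[0,n]$ into the sets $a+J(n-2a)$. Let $\Pi_n\subseteq[0,n]^2$ be the union of the sets of pivots of the diagonal blocks. For $P\geq1$, let $U_n[P]$ be the submatrix of $U_n$ on the indices less than $P$.

\begin{prop}\label{PropPivot}
The set $\Pi_n$ is symmetric, and the finite slopes of $U_n$ are the numbers $(x+y)/2$ for $(x,y)\in\Pi_n$. Those of $U_n[P]$ are obtained by restricting to $x,y<P$.
\end{prop}
\begin{proof}
Since $\cU^2=0$, the product $\cB(1-\cU)$ is the sum of all $g\in\SL_2(\bF_q)$ with $g_{11}=1$ and $g_{22}\neq0$. Thus it is invariant under transposition. On $L(l)$, the matrices of $g$ and ${}^tg$ become transposes of each other after right multiplication by the invertible matrix $\diag\big(\binom{l}{i}\big)_{i\in J(l)}$. As $1-\cU$ is upper unitriangular, each diagonal block of $B_n$ has a symmetric set of pivots. So does each upper left square corner of it, and we apply Lemma \ref{LemSym}.
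\end{proof}

Put $P=p^m$ and $Q=p^{\bar m}$, so that $P\equiv Q\bmod q-1$ and $2Q\leq q$.

\begin{lem}\label{LemCorner}
If $(x,y)\in\Pi_n$ satisfies $y\geq P$ and $x+y\leq P+Q$, then $(x,y)=(Q,P)$.
\end{lem}
\begin{proof}
Since $(0,0)\in\Pi_n$, we have $x\geq1$. Write $y=P+y'$, so that $x+y'\leq Q$. By (\ref{EqnBV}) we have $x\equiv y\bmod q-1$, and hence $q-1$ divides $Q+y'-x$. On the other hand,
\[
2y'\leq Q+y'-x\leq 2Q-2x\leq q-2.
\]
Therefore $y'=0$ and $x=Q$.
\end{proof}

\begin{thm}\label{Main}
Let $m\geq0$ and $\alpha_m=(P+Q)/2$.
\begin{enumerate}
\item If $\alpha<\alpha_m$ and $k_1,k_2>\alpha+1$ are congruent modulo $P$, then $d(k_1,\alpha)=d(k_2,\alpha)$.
\item If $c_1,c_2$ are positive integers with $p\nmid c_1$ and $p\mid c_2$, then
\[
d(2+Q+c_1P,\alpha_m)-d(2+Q+c_2P,\alpha_m)=\begin{cases}1&(m<f),\\2&(m\geq f).\end{cases}
\]
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{PropPivot} and Lemma \ref{LemCorner}, a slope $\alpha<\alpha_m$ has the same multiplicity in $U_n$ as in $U_n[P]$. For $\alpha_m$, the two multiplicities differ by the cardinality of $\Pi_n\cap\{(Q,P),(P,Q)\}$.

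We compare corners as in \cite[\S2]{H1}. Let $n<n'$ be congruent modulo $P$. For $d<P$ and $c\geq 0$, the residue of $\binom{c}{d}$ modulo $p$ depends only on $c\bmod P$. Thus $U_{n}[P]=U_{n'}[P]$ if $n\geq P-1$. If $n<P-1$, the same fact gives
\[
U_{n'}[P]=\begin{pmatrix}U_n&O\\ *&t^{n+1}W\end{pmatrix}
\]
with $W$ integral, so the slopes less than $n+1$ agree. This proves (1).

Now let $n=Q+cP$ with $c\geq1$. The matrix $U_n[P]$ is independent of $c$. By (\ref{EqnBV}) we have $(B_n)_{Q,j}=0$ for $0<j<P$, and $(B_n)_{Q,P}=(-1)^Pc$. The only row above the $Q$-th whose index can be congruent to $Q$ modulo $q-1$ is the zeroth row $(1,0,\ldots,0)$. Hence $(Q,P)\notin\Pi_n$ if $p\mid c$. If $p\nmid c$, then $Q$ and $P$ belong to the same block, because either $Q=P$ or both lie in $J(n)$. In this case $(Q,P)\in\Pi_n$, and (2) follows.
\end{proof}

\section{The slope formula}

\begin{dfn}\label{DefRule}
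A \emph{state} is a pair $(b,s)$ of digits $b=(b_0,\ldots,b_{f-1})\in[0,p-1]^f$ and signs $s\in\{0,\pm1\}^f$. It is \emph{final} if all digits are $p-1$, and then we require all signs to be equal. In any other state, the signs at the digits $p-1$ are ignored. A state is \emph{initial} if $b\neq0$ and all signs are $1$.

Let $0\leq w<p$. The \emph{$w$-successors} of $(b,s)$ at position $0$ form the following list of states with \emph{gains}. Digits and signs which are not mentioned are unchanged. Put $e=p-1-b_0$. Let $r>0$ be the least index with $b_r<p-1$, and put $r=f$ if there is none. In (ii)--(iv), $h$ runs over the integers with $1\leq h\leq w-e$ and $h\equiv w-e\bmod2$.
\begin{enumerate}[label=(\roman*)]
\item For each $c\in\{|b_0-w|,|b_0-w|+2,\ldots,b_0+w\}$ such that $c=p-1$ or $c<2p-2-b_0-w$, replace $b_0$ by $c$. If the result is final, all its signs are $s_0$. The gain is $s_0(c-b_0)$.
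\item For each $0\leq v<r$, take the following successor \emph{twice}. Replace $(b_0,\ldots,b_v)$ by $(p-1-h)$ if $v=0$ and by $(h-1,0,\ldots,0,p-2)$ if $v>0$. Replace $s_0,\ldots,s_v$ by $0$. The gain is $s_0e$.
\item If $r<f$, then for each $\theta=\pm1$ with $b_r+\theta\geq0$, replace $(b_0,\ldots,b_r)$ by $(h-1,0,\ldots,0,b_r+\theta)$, and $s_0,\ldots,s_{r-1}$ by $\eta=\theta s_r$. The gain is $s_0e+\eta h$.
\item If $r=f$, then for each $\theta=\pm1$ with $h'=h-1+\theta\geq0$, replace $b$ by $(h',0,\ldots,0)$, and all signs by $\eta=\theta s_0$. The gain is $s_0e+\eta h'$.
\end{enumerate}
There is one exception: if $(b,s)$ is final and $w>0$, then every successor other than (iv) with $h'=w$ is computed with $0$ in place of $s$. The successors at position $j\in\bZ/f\bZ$ are defined in the same way, with all indices shifted cyclically by $j$.
\end{dfn}

Put $G=\GL_2(\bF_q)$. We consider finite-dimensional representations over $\bar{\bF}_q$, and we call composition factors constituents. For $\chi=(\chi_1,\chi_2)\in(\bZ/(q-1))^2$, let $I(\chi)$ be the principal series induced from the character $g\mapsto g_{11}^{\chi_1}g_{22}^{\chi_2}$ of the upper triangular subgroup. Put $\St=L(q-1)$ and $\bar b_r=p-1-b_r$. We use three known facts.

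\begin{enumerate}[label=(R\arabic*)]
\item (\cite{BS}, \cite[\S2]{BP}.) The simple modules are $\det^d\otimes\bigotimes_{r<f}\Delta_{b_r}^{(r)}$. Each $I(\chi)$ is multiplicity free. This simple module occurs in it if and only if, for some \emph{signs} $\varepsilon\in\{\pm1\}^f$,
\[
\chi=\Big(z-\frac{\mu}{2},z+\frac{\mu}{2}\Big),\quad z=d-\frac12\sum\bar b_rp^r,\quad\mu=\sum\varepsilon_r\bar b_rp^r.
\]
If $\chi_1\neq\chi_2$, then $\varepsilon_r$ is unique whenever $\bar b_r\neq0$, and the cosocle and the socle are simple, with all signs $1$ and all signs $-1$ respectively. If $\chi_1=\chi_2$, then $I(\chi)=\det^{\chi_1}\otimes(\mathbf{1}\oplus\St)$.
\item (\cite[\S1]{DH}.) Up to powers of $\det$, which are fixed by the degree, $\Delta_{b_0}\otimes\Delta_w$ is the direct sum of the $\Delta_c$ with $c$ as in (i) and of modules $T_h$ with $h$ as in Definition \ref{DefRule}. Here $T_h$ is the tilting module of highest weight $p-1+h$. For the algebraic group it is uniserial, with factors $\Delta_{p-1-h}$, $\Delta_{h-1}\otimes\Delta_1^{(1)}$, $\Delta_{p-1-h}$.
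\item (\cite{Jey}, \cite[\S3]{BP}.) Put $T_0=\Delta_{p-1}$. As a module over $\SL_2(\bF_q)$, the product $\bigotimes T_{\bar b_r}^{(r)}$ is the projective cover of $\bigotimes\Delta_{b_r}^{(r)}$ if $b\neq0$. For $b=0$, it is the direct sum of this cover and $\St$.
\end{enumerate}

If $\chi_1\neq\chi_2$, we call the cosocle the \emph{top} and the socle the \emph{bottom}. In this case every endomorphism of $I(\chi)$ is scalar. If $\chi_1=\chi_2$, we call $I(\chi)$ \emph{degenerate}. An \emph{orientation} then declares one summand to be the top, with all signs $1$, and the other to be the bottom, with all signs $-1$. For a simple module $\rho$ with projective cover $P_\rho$, we write $H_\rho$ for the exact functor $\Hom_G(P_\rho,-)$.

Fix $0<w<p$ and $I=I(\chi)$, oriented if it is degenerate. Put $V=\Delta_w$ and $M=I\otimes V$. The filtration of $V$ by the degree in $Y$ induces an increasing filtration $M_i$ with
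\[
\gr_iM=I(\chi+(w-i,i))\quad(0\leq i\leq w).
\]
Passing to duals reverses this filtration and changes all signs. We use this symmetry freely.

Let $\sigma$ be a constituent of $I$ with digits $b$ and signs $\varepsilon$. We decompose $\sigma\otimes V$ by (R2), carrying the factor $\Delta_1^{(1)}$ to the following digits. For this we use $\Delta_{p-1}\otimes\Delta_1=T_1$, the equality $\Delta_c\otimes\Delta_1=\Delta_{c+1}\oplus\Delta_{c-1}$ for $c<p-1$, and $\Delta_1^{(f)}=\Delta_1$. The resulting constituents have exactly the digits listed in (i)--(iv). We call them the \emph{entries} of $\sigma$.

We attach signs and a gain $x$ to each entry by the formulas (i), (iii) and (iv), with $\varepsilon$ in place of $s$ and ignoring the exception. The two members of a pair (ii) are labelled by $\eta=\pm1$. They receive the signs $(\eta,\ldots,\eta,-\eta)$ at $0,\ldots,v$ and the gain $x=\varepsilon_0e+\eta h$. The \emph{place} of an entry is the integer $(w-x)/2\in[0,w]$.

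\begin{lem}\label{LemPlace}
An entry of place $i$ occurs in $\gr_iM$ with the signs attached to it.
\end{lem}
\begin{proof}
In (R1), the degree of the simple module is $2z+q-1$. In (i)--(iii), passing from $\sigma$ to the entry adds $w$ to $2z$, and direct substitution shows that it adds $-x$ to $\mu$. In (iv), it adds $w-(q-1)$ to $2z$ and $-x+\eta(q-1)$ to $\mu$. In both cases $\chi$ changes by $(w-i,i)$.
\end{proof}

\begin{lem}\label{LemCoin}
Let $\rho$ be a constituent of $M$. Among the entries of all constituents of $I$, those isomorphic to $\rho$ have distinct places and form one of the following.
\begin{enumerate}[label=(\alph*)]
\item A single entry.
\item A pair (ii) of one constituent $\sigma$.
\item Two entries (iv) of one constituent $\sigma$, with the same $h'$ and $0<h'<w-e$.
\item The entry (iv) with $h'=w-e$ of an end (top or bottom) $\sigma$ of $I$, together with an entry (i) or a pair (ii) of the other end.
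\end{enumerate}
\end{lem}
\begin{proof}
By multiplicity freeness, the number of these entries is the number of $i$ such that $\rho$ occurs in $\gr_iM$. Suppose that $i<i'$ are consecutive such indices. Let $b$ be the digits of $\rho$ and let $\varepsilon,\varepsilon'$ be signs of $\rho$ at $i,i'$. Put $h=i'-i$ and $\delta_r=(\varepsilon'_r-\varepsilon_r)\bar b_r/2$. By (R1), the sum $\sum\delta_rp^r$ is congruent to $h$ modulo $q-1$, so it equals $h$ or $h-(q-1)$. Since $|\delta_r|<p$ and $0<h<p$, the vector $\delta$ is one of
\begin{gather*}
(h,0,\ldots,0),\qquad(h-p,1-p,\ldots,1-p,1,0,\ldots,0),\\
(h+1-p,1-p,\ldots,1-p).
\end{gather*}
In the third case we may assume $b_0=h$. Indeed, otherwise $h=p-1$, $\varepsilon_0=\varepsilon_0'$ and $\bar b_0>0$. Changing $\varepsilon_0$ if it is $-1$, or $\varepsilon'_0$ if it is $1$, gives an occurrence of $\rho$ at $i+\bar b_0$ or $i'-\bar b_0$. Hence $\bar b_0=p-1$, and with the new signs we are in the first case.

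Write $w-i-i'=\zeta e$ with $\zeta=\pm1$ and $e\geq0$. Then $h\leq w-e$ and $h\equiv w-e\bmod 2$. Let $\sigma$ have the digit $p-1-e$ and the sign $\zeta$ at $0$, the digit $p-1$ at each $r>0$ with $\delta_r\neq0$, and the digits and signs of $\rho$ elsewhere. The computation of Lemma \ref{LemPlace}, read backwards, shows that $\sigma$ with a suitable power of $\det$ occurs in $I$. If it is a twist of $\St$, we take $\zeta$ from the orientation. In the first two cases, $\rho$ is a pair (ii) of $\sigma$ with places $i,i'$. In the third case with $h<w-e$, it gives two entries (iv) with $h'=h$ and places $i,i'$.

In the third case with $h=w-e$, the module $\sigma$ is an end of $I$. By duality we assume that it is the top. Then $i=0$ is the place of its entry (iv) with $h'=w-e$. The bottom is a twist of $\Delta_e$. It has an entry $\Delta_{w-e}$ of place $i'=w-e$ with all signs $-1$, which is therefore $\rho$. This entry is of type (i) if $w<p-1$ or $e=0$. Otherwise it belongs to a pair (ii), whose other member has place $w$.

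It remains to consider three consecutive occurrences. Both gaps are less than $p-1$, so the two values of $\delta_0$ are non-zero, and they have opposite signs. Thus one gap is $\bar b_0$ and the other is $p-\bar b_0$ or $p-1-\bar b_0$. Their sum is at most $w$, so it equals $w=p-1$ and there is no fourth occurrence. One of the two gaps is then in the third case with $h=w-e$ and $e>0$, where we have found three entries.
\end{proof}

\begin{lem}\label{LemJump}
Let $Z=N_2/N_1$ be a subquotient of $I$. If $I$ is degenerate, assume that neither $N_1$ nor $N_2$ is the top. In case (d), assume $Z\neq I$. Then at most one constituent of $Z$ has entries isomorphic to $\rho$, and their places are the jumps of the induced filtration on $H_\rho(Z\otimes V)$.
\end{lem}
\begin{proof}
In cases (a)--(c), the space $H_\rho(Z\otimes V)$ is zero or equal to $H_\rho(M)$, and the assertion is clear. In case (d), assume by duality that $\sigma$ is the top, and let $N$ be the kernel of $I\to\sigma$. A proper subquotient does not contain both ends. Thus $H_\rho(Z\otimes V)$ is zero, or the hyperplane $H_\rho(N\otimes V)$ of $H_\rho(M)$, or the quotient by it. It suffices to show that this hyperplane does not contain the line $H_\rho(M_0)$.

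The image of $M_0$ in $\sigma\otimes V$ is generated by the highest weight vector $\mathbf{v}$. The standard $\SL_2$-invariant form on $\sigma\otimes V$ satisfies
\[
\langle\mathbf{v},g\mathbf{v}\rangle=g_{21}^{q-1-e+w}=g_{21}^{w-e}\quad(g\in\SL_2(\bF_q)),
\]
as $w>e$. The highest weight vector of $\Delta_{w-e}$ gives the same function. Hence the image of $M_0$ modulo its radical is $\rho$, as required.
\end{proof}

A \emph{correspondence} between modules $N$ and $N'$ is a submodule $C\subseteq N\oplus N'$. Writing $\pr$ and $\pr'$ for the projections, we define its \emph{core} by
\[
Z(C)=\pr(C)/(C\cap N)\simeq\pr'(C)/(C\cap N').
\]
If $N$ and $N'$ are filtered, let $\gr_{i,i'}C$ be the image of $C\cap(N_i\oplus N'_{i'})$ in $\gr_iN\oplus\gr_{i'}N'$. For a correspondence $C$ between principal series $I$ and $I'$, we put $M'=I'\otimes V$ and $C_{i,i'}=\gr_{i,i'}(C\otimes V)$. This is again a correspondence between principal series.

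\begin{lem}\label{LemInt}
Let $0<e<w$. Suppose that the top of $I$ and the bottom of $I'$ are the same module $\sigma$, with digits $(p-1-e,p-1,\ldots,p-1)$. Let $C$ be the graph of $I\to\sigma\to I'$. Then, for $0\leq2i\leq w-e$, the correspondence $C_{i,w-i}$ is the graph of a non-zero homomorphism. If $2i=w-e$, this homomorphism is not scalar.
\end{lem}
\begin{proof}
Over $\SL_2(\bF_q)$, we identify $M'$ with the dual of $M$, so that $M'_{w-i}$ is the annihilator of $M_{i-1}$. The map $M\to M'$ is then the pull-back $\langle\ ,\ \rangle$ of the invariant form on $\sigma\otimes V$, which is symmetric up to sign. Put $g_x={}^tu_x$ for $x\in\bF_q$ and $g_\infty=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $\mathbf{m}(x,a)\in M$ be the coefficient of $\xi^a$ in $g_x(1\otimes(X+\xi Y)^w)$. The elements with $a\leq i$ form a basis of $M_i$. For $x\in\bF_q$, we have
\[
\sum_{a,a'}\langle\mathbf{m}(x,a),\mathbf{m}(y,a')\rangle\xi^a\xi'^{a'}=
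\begin{cases}(y-x)^{q-1-e}(y+\xi'-x-\xi)^w&(y\in\bF_q),\\(1+\xi'(x+\xi))^w&(y=\infty).\end{cases}
\]
Put $N=w-e\leq p-2$ and let $a,a'\leq i$. For $y\in\bF_q$, the pairing is
\[
\frac{(-1)^aw!}{a!\,a'!\,(w-a-a')!}(y-x)^{N-a-a'},
\]
unless $x=y$ and $a=a'=N/2$.

Put $\mathbf{m}_i=\mathbf{m}(0,i)$ and $\mathbf{m}_a=-\sum_{x\in\bF_q^\times}x^{a-i}\mathbf{m}(x,a)$ for $a<i$. Pairing with $\mathbf{m}_a$ extracts the coefficient of $x^{i-a}$. Thus $\langle\mathbf{m}_a,\mathbf{m}(\infty,a')\rangle=0$ for $a'<i$, and
\[
\langle\mathbf{m}_a,\mathbf{m}(y,a')\rangle=\frac{(-1)^iw!\,y^{N-i-a'}}{a!\,(i-a)!\,a'!\,(N-i-a')!}\cdot\frac{(N-a-a')!}{(w-a-a')!}
\]
for $y\in\bF_q$, unless $y=0$ and $a=a'=N/2$. The classical evaluation of Hankel determinants of beta integrals gives, for $2j\leq N$,
\[
\det\left(\frac{(N-a-a')!}{(w-a-a')!}\right)_{0\leq a,a'\leq j}=\prod_{a=0}^j\frac{a!\,(N-2j+a)!\,(e+a-1)!}{(e-1)!\,(w-j+a)!}.
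\]
This is a unit at $p$, since $w<p$. Using it for $j=i-1$ and $j=i$, we find $\mathbf{m}\in\mathbf{m}_i+M_{i-1}$ which is orthogonal to $M_{i-1}$ and satisfies $\langle\mathbf{m},\mathbf{m}(1,i)\rangle\neq0$.

As $\mathbf{m}$ generates $\gr_iM$, we have $M_i=M_{i-1}+(M_i\cap M_{i-1}^\perp)$. Hence the form on $M_i\cap M_{i-1}^\perp$ descends to $\gr_iM$, and $C_{i,w-i}$ is the graph of the resulting map from $\gr_iM$ to its dual. Its matrix, indexed by $\bP^1(\bF_q)$, has a non-zero entry at $(0,1)$. This gives both assertions.
\end{proof}

Let $C$ be a correspondence between $I$ and $I'$. Orientations of the degenerate ones among $I,I'$ are \emph{adapted} to $C$ if the following hold.
\begin{itemize}
\item If $I$ is degenerate, then neither $C\cap I$ nor $\pr(C)$ is the top, and likewise for $I'$.
\item If $I=I'$ is degenerate and $C$ is the graph of an automorphism, then the two orientations agree if and only if the automorphism is scalar.
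\end{itemize}
Given adapted orientations, a constituent of $Z(C)$ with digits $b$ has signs $\varepsilon$ in $I$ and $\varepsilon'$ in $I'$. We define its \emph{state} to be $(b,(\varepsilon-\varepsilon')/2)$.

\begin{prop}\label{PropStep}
Let $C$ be given with adapted orientations. Then each $C_{i,i'}$ has adapted orientations with the following property. The states of the constituents of all the $Z(C_{i,i'})$, taken with the gains $i'-i$, are exactly the $w$-successors at position $0$ of the states of the constituents of $Z(C)$, counted with multiplicity.
\end{prop}
\begin{proof}
Put $Z=Z(C)$. The module $Z\otimes V$ inherits filtrations $F$ from $M$ and $F'$ from $M'$, and the definitions give
\[
Z(C_{i,i'})\simeq(F_i\cap F'_{i'})/(F_{i-1}\cap F'_{i'}+F_i\cap F'_{i'-1}).
\]
Thus the occurrences of $\rho$ in these cores are the matching of jumps given by the relative position of two flags in $H_\rho(Z\otimes V)$. We may assume $Z\neq0$. If $C$ is the graph of a scalar, then so is each $C_{i,i}$, the other cores vanish, and all signs of states and all gains are zero, as asserted. We exclude this case from now on.

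We will use the following observation. Suppose that all entries isomorphic to $\rho$, for both $I$ and $I'$, belong to one constituent $\sigma$ of $Z$. Then
\[
H_\rho(C\otimes V)=\Hom_G(P_\rho\otimes V^\vee,C)
\]
depends only on the line $H_\sigma(C)$ in $H_\sigma(I)\oplus H_\sigma(I')$. After rescaling $I'$, we may therefore replace $C$, for all such $\rho$ at once, by any correspondence whose core contains $\sigma$.

\emph{The matching.} Suppose that an entry with signs $\tilde\varepsilon$ and gain $x$ for $I$ is matched with an entry with signs $\tilde\varepsilon'$ and gain $x'$ for $I'$. Then $i'-i=(x-x')/2$. We show that the signs $(\tilde\varepsilon-\tilde\varepsilon')/2$ and the gains $(x-x')/2$ are those of Definition \ref{DefRule}.

First suppose that $Z\neq I$ or that $\rho$ is not in case (d). Then Lemma \ref{LemJump} applies to both filtrations, and the relevant entries belong to one constituent $\sigma$ of $Z$.

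If there is one entry, it is matched with itself. The formulas (i), (iii) and (iv) are linear in the signs, so we obtain the required successor. The only discrepancy is in the signs of the entry (i) and the entry (iv) with $h'=0$ when $\sigma$ is a twist of $\St$. This is corrected in Case 1 below.

If the entries form a pair (ii), let $b'$ be the digits of $\rho$. Both copies of $\rho$ lie in a subquotient $T_{\bar b'_v}^{(v)}\otimes\bigotimes_{j\neq v}\Delta_{b'_j}^{(j)}$ of $\sigma\otimes V$, which is a quotient of the module in (R3). Thus any submodule of it which surjects onto the upper copy contains both copies. It follows that only one line of $H_\rho(Z\otimes V)$ comes from a submodule, and the two flags coincide. The matched entries have the same $\eta$, which gives (ii).

Suppose that we are in case (c). If $\varepsilon_0e=\varepsilon'_0e$, then $I=I'$ and we may replace $C$ by the diagonal. The flags coincide, and the signs and gains are zero. This agrees with (iv), by the exception if $e=0$. Otherwise, exchanging $I$ and $I'$ if necessary, we may replace $C$ by the graph in Lemma \ref{LemInt}. For $i=(w-e-h')/2$, the module $\rho$ is the cosocle of $\gr_iM$, so it lies in $Z(C_{i,w-i})$. Thus the lower place for $I$ is matched with the upper place for $I'$. We obtain the signs $\pm1$ and the gains $s_0e\pm h'$, which is (iv).

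Finally, suppose that $Z=I$ and $\rho$ is in case (d). Up to twist, $C$ is the graph of a non-scalar automorphism of $\mathbf{1}\oplus\St$, and $\rho=V$. By Lemma \ref{LemJump} for both orientations, the line $H_\rho(M_0)$ differs from the two eigenlines $H_\rho(\mathbf{1}\otimes V)$ and $H_\rho(\St\otimes V)$. Hence the two flags differ, and we obtain the signs $\pm1$ with the gains $\pm w$. The states of $\mathbf{1}$ and $\St$ have opposite non-zero signs, so this agrees with (i) and (iv).

\emph{The orientations.} If $\gr_iM$ is not degenerate, the signs of its entries are the correct ones by Lemma \ref{LemPlace}. Suppose that $\gr_iM=\rho_0\oplus\rho_1$ is degenerate, where $\rho_1$ is a twist of $\St$. We must check that the signs used above come from orientations adapted to $C_{i,i'}$ whenever its core is non-zero. The check for $M'$ is symmetric.

The entry $\rho_1$ of place $i$ belongs to some $\sigma$ with digits $(p-1-e,p-1,\ldots,p-1)$. Either it is of type (i) with $e\leq w$, or it is of type (iv) with $q=p$, $w=p-1$ and $e=0$. This leaves three cases.

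\emph{Case 1: type (i) and $e<w$.} Here $\rho_0$ is the entry (iv) of $\sigma$ with $h'=0$, and both $\rho_0$ and $\rho_1$ are in case (a). Their signs are $-\varepsilon_0$ and $\varepsilon_0$. If $\sigma$ does not occur in $Z$, they lie in no core. Otherwise they lie in the same core, and the corresponding $C_{i,i'}$ is the graph of an automorphism. By the observation and Lemma \ref{LemInt}, it is scalar if and only if $\varepsilon_0e=\varepsilon'_0e$. For $e>0$, this means that the signs are adapted. For $e=0$ we take equal orientations instead, which produces the exception in Definition \ref{DefRule}.

\emph{Case 2: $e=w$ and $I$ is not degenerate.} By duality, assume that $\sigma$ is the top. Then $i=0$ and $\rho_1$ is a single entry with signs $1$. All entries isomorphic to $\rho_0$ belong to the bottom, which is a twist of $\Delta_w$, and the one of place $0$ has signs $-1$. If the top occurs in $Z$, then the bottom lies in $C\cap I$, so $\rho_0\subseteq C_{0,i'}\cap\gr_0M$. Otherwise $\rho_1$ does not occur in $\pr(C_{0,i'})$. In both cases the orientation with top $\rho_1$ is adapted.

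\emph{Case 3: $q=p$, $w=p-1$, $I$ is degenerate and $i\in\{0,w\}$.} Here $I'=I$. By duality assume $i=0$, so that $\rho_1$ has sign $1$ and $\rho_0$ has sign $-1$. By Lemma \ref{LemJump}, the submodule $\rho_1$ of $M_0$ does not lie in $N\otimes V$ for any proper submodule $N$ of $I$. The module $\rho_0$ belongs to a pair (ii) of the Steinberg summand. Hence it can lie in $Z(C_{0,i'})$ only for $i'=0$, and it lies in $\pr(C_{0,0})$ if $\pr(C)=I$.

If $Z(C_{0,i'})=\rho_0$, then $i'=0$ and $C_{0,0}\cap\gr_0M=M_0\cap((C\cap I)\otimes V)$ does not contain $\rho_1$, so it is zero. If $Z(C_{0,i'})=\rho_1$, then $\pr(C)=I$, so $\pr(C_{0,i'})=\gr_0M$. If the core contains both, then $i'=0$ and both projections of $C$ are surjective. By the matching above, $C$ is not the graph of a non-scalar automorphism. Hence $C$ contains the graph of a scalar, and $C_{0,0}$ is the graph of that scalar. In each case the signs are adapted.
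\end{proof}

Twisting by Frobenius, we obtain the same proposition for $V=\Delta_w^{(\nu)}$ and the position $\nu\bmod f$. It also holds trivially for $w=0$.

Let $l=\sum_{\nu=0}^Nl_\nu p^\nu$ be a base $p$ expansion. A \emph{path} for $l$ consists of an initial state $S_{N+1}$ and, for $\nu=N,\ldots,0$, a member $(S_\nu,\gamma_\nu)$ of the list of $l_\nu$-successors of $S_{\nu+1}$ at position $\nu\bmod f$, such that $S_0$ is final. The two members of a pair (ii) give different paths. The \emph{total gain} of the path is $\sum\gamma_\nu p^\nu$.

\begin{thm}\label{Formula}
For every $q$, $k\geq2$ and $\alpha$, we have, with $n=k-2$,
\[
d(k,\alpha)=\sum_{a\in\cE(n)}\#\{\text{paths for $n-2a$ of total gain $n-2\alpha$}\}.
\]
\end{thm}
\begin{proof}
Fix $a\in\cE(n)$ and put $l=n-2a$. Filter $L=L(l)$ by the spans $L_i$ of the $\mathbf{f}_j$ with $j\leq i$. Put $\Theta=\{u_x\mid x\in\bF_q\}$ and $\omega=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $\cI$ be the permutation module on $\SL_2(\bF_q)/\Theta$, with the endomorphism
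\[
T:[g\Theta]\mapsto\sum_{x\in\bF_q}[gu_x\omega\Theta].
\]
This is the direct sum of the standard intertwining operators $I(c,0)\to I(0,c)$ for $1\leq c\leq q-1$, restricted to $\SL_2(\bF_q)$. Their images are the simple modules $L(c)$. Hence the states of their graphs are the $q-1$ initial states.

Let $C$ be the graph of $T$, and give $\cI\otimes L$ the filtration induced from that of $L$. The order on $J(l)$ is lexicographic in the digits. Therefore $\gr_{i,i'}(C\otimes L)$ is obtained from $C$ by tensoring with $\Delta_{l_\nu}^{(\nu)}$ and applying $\gr_{i_\nu,i'_\nu}$, successively for $\nu=N,\ldots,0$. By Proposition \ref{PropStep}, the number of paths of total gain $\gamma$ is the multiplicity of $\St$ in
\begin{equation}\label{EqnCores}
\bigoplus_{i'-i=\gamma}Z(\gr_{i,i'}(C\otimes L)).
\end{equation}

Since $\St$ is simple, projective and self-dual, the functor of coinvariants $\Phi=(\St\otimes-)_{\SL_2(\bF_q)}$ is exact and its dimension is the multiplicity of $\St$. Realize $\St$ as the divisors of degree zero on $\bP^1(\bF_q)$. It is free over the group ring of $\Theta$, with generator $\mathbf{s}=[0]-[\infty]$. Thus $\mathbf{f}\mapsto\mathbf{s}\otimes[\Theta]\otimes\mathbf{f}$ is a filtered isomorphism $L\to\Phi(\cI\otimes L)$. We have $\omega^{-1}\mathbf{s}=-\mathbf{s}$, and $\omega^{-1}u_x\mathbf{s}=u_{-1/x}\mathbf{s}-\mathbf{s}$ for $x\neq0$. It follows that $T$ acts on $L$ by
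\[
\sum_{x\in\bF_q^\times}[u_{1/x}\omega^{-1}u_x]-\omega^{-1}\cU=-\omega^{-1}\cB.
\]

As $\omega\mathbf{f}_j=\pm\mathbf{f}_{l-j}$, the rank of the induced map $L_i\to L/L_{i'-1}$ is the rank of the submatrix of $\cB$ on the rows $\leq l-i'$ and the columns $\leq i$. Hence $\Phi(Z(\gr_{i,i'}(C\otimes L)))$ has dimension one if $(l-i',i)$ is a pivot of $\cB$ on $L$, and is zero otherwise. By Proposition \ref{PropPivot}, such a pivot contributes the slope
\[
a+\frac{l-i'+i}{2}=\frac{n-(i'-i)}{2}.
\]
Comparing with (\ref{EqnCores}) and summing over $a$, we obtain the theorem.
\end{proof}

\section{Remarks}

For $q=2$, the failure at $\alpha_m=(2^m+1)/2$ can be seen in the table of \cite{H1}. For example, the slope $\frac92$ has multiplicity $4$ in weight $11$ and multiplicity $2$ in weight $19$. A conjectural description of the slopes for $q=2$, due to de Vries, is mentioned in \cite[\S1]{H5}. We have not compared it with Theorem \ref{Formula}.

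For $q=4$ and $k=9$, we have $\cE(7)=\{0\}$ and there are five paths. Their gains $(\gamma_2,\gamma_1,\gamma_0)$ are $(1,1,1)$ once, $(0,1,0)$ twice and $(0,0,0)$ twice. The finite slopes are thus $0,\frac52,\frac52,\frac72,\frac72$, as one can also read off from (\ref{EqnBV}).

If $p=2$, the value $\theta=-1$ never occurs in Definition \ref{DefRule}, so all signs and gains along a path are non-negative. Hence, for even $q$, every finite slope is at most $(k-2)/2$, which is half of the bound in \cite{H4}. This does not extend to all odd $q$. For $q=9$ and $k=27$, the digits $(2,1)\to(1,0)\to(1,2)\to(2,2)$ form a path with gains $-2,2,-1$, which gives the slope $19$.

By \cite[Theorem 1.1 (1)]{H3}, the multiplicity of a finite slope $\alpha$ in $S_k(\Gamma_1(t^r))$ is $q^{r-1}d(k,\alpha)$. So Theorem \ref{Main} gives the optimal range, and Theorem \ref{Formula} gives all multiplicities, at every level $\Gamma_1(t^r)$. Moreover, put $C=(pq)^{s-1}-1$. By \cite[Theorem 1.1]{H5}, the $s$-th smallest distinct finite slope and its multiplicity have period $p^N$ for $k\geq C+2$, provided that $p^N>\frac12(C+\frac12)^2$. With Theorem \ref{Main} in the proof given there, the condition $p^N\geq2C$ suffices.

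Our arguments rely on the shape of the matrix (\ref{EqnBV}). They do not improve the bounds of \cite{H2} for non-trivial tame levels or for primes of higher degree.

\end{document}
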